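\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[margin=30mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,booktabs,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{maintheorem}{Main Theorem}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\FF}{\mathbb{F}_2}
\newcommand{\cB}{\mathcal{B}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Inn}{Inn}
\DeclareMathOperator{\Tri}{Tri}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\lk}{lk}
\DeclareMathOperator{\st}{st}
\DeclareMathOperator{\ad}{ad}

\begin{document}

\title[Characterization of right-angled Artin groups]{Characterization of right-angled Artin groups by their automorphism group}
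\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Right-angled Artin groups, automorphism groups, isomorphism problem, elementary abelian $2$-subgroups}

\begin{abstract}
We solve the isomorphism problem for automorphism groups of right-angled Artin groups: for arbitrary finite graphs $\Gamma$ and $\Lambda$, the abstract groups $\Aut(A_\Gamma)$ and $\Aut(A_\Lambda)$ are isomorphic only if $\Gamma\cong\Lambda$. An isomorphism need not preserve the inner automorphisms. We show that, when $A_\Gamma$ has trivial centre, it does preserve the conjugacy class of the finite group generated by the inversions, and we recover the graph from the weights of this group. The corresponding statement for outer automorphism groups is false.
\end{abstract}

\maketitle

\section*{Introduction}

It is an old question how much of a structure can be recovered from its group of symmetries. A smooth manifold can be recovered completely \cite{Fil82}, and so can affine space \cite{Kra17}. For groups the answer is usually negative, as $S_3$ and $(\ZZ/2)^2$ show. Free abelian and free groups are exceptions. Their automorphism groups determine the rank, and the automorphisms of $\GL_n(\ZZ)$ and of $\Aut(F_n)$ were found by Hua--Reiner \cite{HR51} and Dyer--Formanek \cite{DF75}.

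This paper answers the question for the class that interpolates between these two families. The \emph{right-angled Artin group} of a finite simplicial graph $\Gamma$ with vertex set $V$ is
$$
A_\Gamma:=\langle\, V \mid uv=vu \text{ whenever $u$ and $v$ are adjacent}\,\rangle .
$$
Droms \cite{Dro87} proved that $A_\Gamma$ determines $\Gamma$. Whether $\Aut(A_\Gamma)$ does was, to our knowledge, known only in special cases. If $\Out(A_\Gamma)$ and $\Out(A_\Lambda)$ are both finite, an isomorphism $\Aut(A_\Gamma)\cong\Aut(A_\Lambda)$ makes $A_\Gamma$ and $A_\Lambda$ commensurable, and Huang's quasi-isometric classification \cite{Hua17} gives $\Gamma\cong\Lambda$. For general graphs, M\"oller--Varghese \cite[Theorem~B]{MV24} found the largest virtually solvable normal subgroup of $\Aut(A_\Gamma)$. It detects whether $\Gamma$ is complete and whether $A_\Gamma$ has a centre. We need no hypothesis on either graph.

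\begin{maintheorem}[Theorem~\ref{thm:main}]
Let $\Gamma$ and $\Lambda$ be finite simplicial graphs. If $\Aut(A_\Gamma)$ and $\Aut(A_\Lambda)$ are isomorphic as abstract groups, then $\Gamma\cong\Lambda$.
\end{maintheorem}

For a free group the inner automorphisms form a characteristic subgroup of the automorphism group \cite{DF75}. That route is closed here. Fullarton \cite{Ful16} and Bregman--Fullarton \cite{BF17} constructed many outer automorphisms of $\Aut(A_\Gamma)$, and these can move $\Inn(A_\Gamma)$ even when it has finite index (Example~\ref{ex:inner}). The canonical object turns out to be the finite subgroup $T_\Gamma\cong(\ZZ/2)^{V}$ generated by the \emph{inversions}, each of which inverts one vertex and fixes the others.

\begin{theorem*}[Theorems~\ref{thm:irreducible} and~\ref{thm:main}]
If $A_\Gamma$ has trivial centre, then every isomorphism $\Aut(A_\Lambda)\to\Aut(A_\Gamma)$ maps $T_\Lambda$ to a conjugate of $T_\Gamma$.
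\end{theorem*}

The assumption on the centre is necessary (Example~\ref{ex:centre}), and the Main Theorem fails for outer automorphism groups (Example~\ref{ex:out}).

We treat $T_\Gamma$ as a maximal torus and the vertices as root elements. Comparing tori and the weights of their root subgroups is a standard method for automorphism groups of varieties \cite{Kra17}. D\'iaz--Samper \cite{DS26} reconstruct a simplicial complex in this way, by showing that the tori are conjugate and that the weights are matched by a permutation. Our proof has the same two goals, but uses no result on ind-groups. Within group theory the closest precursor is the proof by Bridson--Vogtmann \cite{BV00} of the Dyer--Formanek theorem, which rests on the finite group of signed permutations. Some features of $\Gamma$ can be read off directly:

\medskip
\begin{center}
\begin{tabular}{@{}ll@{}}
\toprule
\textbf{In $\Aut(A_\Gamma)$} & \textbf{In $\Gamma$}\\
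\midrule
Largest rank of an elementary abelian $2$-subgroup & Number of vertices (\S\ref{subsec:weights})\\
Normalizer of $T_\Gamma$ modulo its centralizer & $\Aut(\Gamma)$ (Lemma~\ref{lem:graph})\\
Finite nontrivial solvable radical & $\Gamma$ is complete (\S\ref{subsec:joins})\\
\bottomrule
\end{tabular}
\end{center}
\medskip

\noindent The difficulty is that elementary abelian $2$-subgroups of largest rank are not all conjugate, already in $\Aut(F_2)$. We therefore need a criterion that recognizes the conjugates of $T_\Gamma$.

Section~\ref{sec:prelim} collects background, and Section~\ref{sec:tori} introduces tori, their weights, and \emph{split} tori. Section~\ref{sec:split} contains the main technical result, a criterion for a torus to be split. In Section~\ref{sec:main} we verify the criterion for the image of $T_\Lambda$, reconstruct the graph when it is not a join, and reduce the general case to that one.

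\section{Preliminaries}\label{sec:prelim}

\subsection{Right-angled Artin groups}
Graphs are finite, simplicial and nonempty. We write $A=A_\Gamma$, $n=|V|$ and $H=H_1(A;\QQ)$. The link $\lk(v)$ is the set of neighbours of $v$, and $\st(v)=\lk(v)\cup\{v\}$. A subset $L\subseteq V$ generates a \emph{special subgroup} $A_L$, which is also the quotient of $A$ obtained by killing $V\setminus L$. The graph is \emph{irreducible} if its complement is connected. We use the following facts.
\begin{enumerate}[label=(A\arabic*)]
\item\label{A1} $A$ is residually torsion-free nilpotent \cite{DK92}. Hence it is Hopfian and residually a finite $2$-group, roots in $A$ are unique, and finite subgroups of $\Aut(A)$ act faithfully on $H$. By uniqueness of roots, elements with commuting nonzero powers commute, and special subgroups are closed under taking roots.
\item\label{A2} Two elements of $A$ either commute or freely generate a free group \cite{Bau81}.
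\item\label{A3} The normalizer of $A_L$ is $A_L\times A_{L^\perp}$, where $L^\perp$ is the set of vertices adjacent to all of $L$. If $\Gamma$ is irreducible, no proper special subgroup contains a nontrivial normal subgroup of $A$. See \cite[Section~3]{AM15} and \cite[Section~2]{MV24}.
\item\label{A4} $A$ is the fundamental group of a compact nonpositively curved cube complex, the Salvetti complex, and $H^*(A;\FF)$ is generated in degree one \cite{Cha07}. In particular abelian subgroups of $A$ are finitely generated.
\item\label{A5} An automorphism of $F_2$ acting trivially on homology is inner (Nielsen; see \cite[Section~I.4]{LS77}). A finite subgroup of $\Out(F_m)$ acts faithfully on homology and is induced by an action on a finite connected graph, possibly with loops and multiple edges \cite{Cul84}.
\end{enumerate}
We write $\ad(a)$ for $x\mapsto axa^{-1}$. If $\Gamma$ is irreducible and $n\geq2$, then $A$ has trivial centre and we identify it with $\Inn(A)$.

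\subsection{Automorphisms}
Write $u\leq v$ if $\lk(u)\subseteq\st(v)$. This is a preorder; its equivalence classes will be called \emph{classes}, and $u<v$ means that $u\leq v$ and $v\not\leq u$. For a class $C$ the group $A_C$ is free or free abelian, and every other vertex is adjacent to all or to none of $C$ \cite{CV09}. So every automorphism of $A_C$ extends to $A$ by the identity on $V\setminus C$.

Let $\Aut^0(A)$ be generated by the inversions, the transvections $u\mapsto uv$ for distinct $u\leq v$, and the partial conjugations, which conjugate one component of $\Gamma\setminus\st(v)$ by $v$. It is normal, and $\Aut(A)=\Aut^0(A)\cdot\Aut(\Gamma)$ by the theorem of Laurence and Servatius \cite{Lau95,Ser89}. On $H$, an element of $\Aut^0(A)$ sends $u$ to a combination of the vertices $v\geq u$.

Filter $H$ by the height of the vertices for $<$. The associated graded space is $\operatorname{gr}H=\bigoplus_C H_C$, where $H_C=H_1(A_C;\QQ)$. The group $\Aut(A)$ permutes the summands. The kernel of this permutation action is $\Aut^0(A)$, because permutations within a class lie in $\Aut^0(A)$.

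The next lemma is a form of the restriction maps of \cite{CV09}.

\begin{lemma}\label{lem:levi}
Let $D\subseteq V$ be closed downwards for $\leq$, and let $C$ be a maximal class in $D$. Then $\Aut^0(A)$ acts on the quotient $A_D$ and preserves the conjugacy class of $A_C$ in it. The resulting surjection $\lambda_C\colon\Aut^0(A)\to\Out(A_C)$ does not depend on $D$.
\end{lemma}

\begin{proof}
Each generator preserves the normal closure of $V\setminus D$, and inversions and transvections preserve $A_C\leq A_D$. A partial conjugation by $w\in C$ also preserves $A_C$. A partial conjugation by $w\notin C$ treats all vertices of $C$ alike, unless two of them lie in different components of $\Gamma\setminus\st(w)$. In that case their common link lies in $\st(w)$, so $w\notin D$ and the action on $A_D$ is trivial. The outer action on $A_C$ is well defined by \ref{A3}. It is unchanged on passing to the smallest possible $D$.
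\end{proof}

\subsection{Fixed subgroups}
For $R\leq\Aut(A)$ let $A^R$ be the fixed subgroup.

\begin{lemma}\label{lem:smith}
Let $R\leq\Aut(A)$ be a finite elementary abelian $2$-group acting trivially on $H_1(A;\FF)$. Then $H_1(A^R;\FF)\to H_1(A;\FF)$ is injective.
\end{lemma}

\begin{proof}
By coinduction, $A\rtimes R$ acts on a product $Z$ of $|R|$ copies of the universal cover of the Salvetti complex, with $A$ acting freely. So $Y=A\backslash Z$ is a finite-dimensional $K(A,1)$ with an action of $R$. Since $Z^R$ is nonempty and convex, one component of $Y^R$ is a $K(A^R,1)$.

Take coefficients in $\FF$. The localization theorem \cite[Section~3.1]{AP93} says that $H_R^*(Y)\to H_R^*(Y^R)$ becomes an isomorphism once the nonzero elements of $H^1(R)$ are inverted. Hence the restriction
$$
H^*(A\rtimes R)\longrightarrow H^*(A^R)\otimes H^*(R)
$$
becomes surjective. Every element of $H^1(A)$ extends to a homomorphism $A\rtimes R\to\FF$ vanishing on $R$. By \ref{A4} and the Leray--Hirsch theorem, these extensions generate $H^*(A\rtimes R)$ as an $H^*(R)$-algebra. So the image of $H^1(A)$ generates $H^*(A^R)$, and $H^1(A)\to H^1(A^R)$ is onto.
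\end{proof}

\section{Tori in the automorphism group}\label{sec:tori}

\subsection{Weights}\label{subsec:weights}
By \ref{A1}, an elementary abelian $2$-subgroup of $\Aut(A)$ has rank at most $n$. The group $T_\Gamma$ attains the bound, so $\Aut(A)$ determines $n$.

\begin{definition}
A \emph{torus} is a subgroup $T\leq\Aut(A)$ isomorphic to $(\ZZ/2)^n$. The space $H$ is the sum of $n$ eigenlines for $T$. Their characters $\psi_1,\dots,\psi_n$ are the \emph{weights} of $T$, and form a basis of $\Hom(T,\{\pm1\})$. The dual basis $r_1,\dots,r_n$ consists of the \emph{reflections} of $T$. An \emph{eigenelement} of weight $\chi\in\Hom(T,\{\pm1\})$ is an element $a\in A$ with $t(a)=a^{\chi(t)}$, or an element $b\in\Aut(A)$ with $tbt^{-1}=b^{\chi(t)}$, for all $t\in T$.
\end{definition}

\begin{lemma}\label{lem:fixed}
Let $T$ be a torus acting trivially on $H_1(A;\FF)$. Let $R\leq T$, and let $d$ be the number of weights that are trivial on $R$. Then $\dim H_1(A^R;\FF)\leq d$. In particular $A^R$ is trivial if $d=0$ and cyclic if $d=1$.
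\end{lemma}

\begin{proof}
The image of $A^R$ in $H_1(A;\ZZ)$ has rank at most $d$, so Lemma~\ref{lem:smith} gives the bound. If $d\leq1$, every finite $2$-quotient of $A^R$ is cyclic. Then $A^R$ is abelian by \ref{A1}, and free abelian of rank at most $d$ by \ref{A4}.
\end{proof}

Let $E$ be the kernel of the commutator map $\bigwedge^2H\to(\gamma_2A/\gamma_3A)\otimes\QQ$. It is spanned by the $u\wedge v$ with $u,v$ adjacent. Let $\Gamma_T$ be the graph on the weights of $T$ in which $\psi_i$ and $\psi_j$ are adjacent when the exterior product of their eigenlines lies in $E$.

\begin{lemma}\label{lem:graph}
Let $T$ be a torus.
\begin{enumerate}[label=\textup{(\arabic*)}]
\item An automorphism that centralizes a subgroup of index at most two in $T$ lies in $\Aut^0(A)$.
\item Label the weights by the vertices so that, for each class $C$, the weights in $H_C$ are the $\psi_v$ with $v\in C$. Then $v\mapsto\psi_v$ is an isomorphism $\Gamma\to\Gamma_T$. Hence the normalizer of $T$ modulo its centralizer embeds in $\Aut(\Gamma)$.
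\end{enumerate}
\end{lemma}

\begin{proof}
(1) No automorphism exchanges two one-dimensional summands $H_{\{u\}}$ and $H_{\{v\}}$ of $\operatorname{gr}H$ while preserving the others. Otherwise the transposition $(u\,v)$ would be a symmetry of $\Gamma$, and $u,v$ would be in the same class. A reflection cannot permute the summands nontrivially in any other way. So $T\leq\Aut^0(A)$, and each $H_C$ is a sum of eigenlines. On a subgroup of index two at most one pair of weights coincide. An automorphism centralizing it therefore preserves all eigenlines but at most two, and the same observation applies.

(2) The characters $\psi_u\psi_v$ of $\bigwedge^2H$ are pairwise distinct. So $\psi_u$ and $\psi_v$ are adjacent exactly when $\psi_u\psi_v$ occurs in $E$, or equivalently in $\operatorname{gr}E\subseteq\bigwedge^2\operatorname{gr}H$. This space is the sum of the $H_C\wedge H_{C'}$ over adjacent classes and of the $\bigwedge^2H_C$ over abelian classes. Finally, the normalizer of $T$ acts on $\Gamma_T$, and the kernel is the centralizer.
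\end{proof}

\subsection{Split tori}

\begin{definition}
A torus $T$ is \emph{split} if $A$ is generated by eigenelements $a_1,\dots,a_n$ of weights $\psi_1,\dots,\psi_n$ such that
$$
A^{\ker\psi_i\cap\ker\psi_j}=\langle a_i,a_j\rangle\qquad\text{for all } i,j.
$$
\end{definition}

A split torus acts trivially on $H_1(A;\FF)$. The torus $T_\Gamma$ is split: by the normal form in $A$, the fixed subgroup of a product of inversions is generated by the vertices that it fixes.

\begin{lemma}\label{lem:roots}
Let $T$ be a split torus, let $\chi$ be a nontrivial character of $T$, and let $Z$ be the centralizer of $\ker\chi$ in $\Aut(A)$.
\begin{enumerate}[label=\textup{(\arabic*)}]
\item If $\chi=\psi_j$, then $Z$ is virtually abelian, and the square of each element of $Z$ has the form $a_i\mapsto a_j^{k_i}a_ia_j^{-k_i}$, $1\leq i\leq n$.
\item If $\chi=\psi_i\psi_j$, then $Z$ preserves $\langle a_i,a_j\rangle$, and the induced map $Z\to\GL_2(\ZZ)$ has finite kernel.
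\item In all other cases $Z$ is finite.
\end{enumerate}
\end{lemma}

\begin{proof}
For every $l$, the group $Z$ preserves the fixed subgroup of $\ker\chi\cap\ker\psi_l$. In case (3), and in case (2) when $l\neq i,j$, this subgroup is $\langle a_l\rangle$ by Lemma~\ref{lem:fixed}. This proves (3).

In case (2), $Z$ also preserves $P=\langle a_i,a_j\rangle$, which is $\ZZ^2$ or $F_2$. If $P$ is free and $\varphi\in Z$ is trivial on $H_1(P)$, then $\varphi|_P=\ad(y)$ with $y\in P$, by \ref{A5}. The element $y$ is fixed by $r_ir_j$, so $y=1$. Thus the kernel fixes $a_i,a_j$ and sends every other $a_l$ to $a_l^{\pm1}$.

In case (1), let $\varphi\in Z$ and $i\neq j$. Then $\varphi$ preserves $\langle a_j\rangle$ and $P=\langle a_i,a_j\rangle$. It commutes with $r_i$, so it acts on $H_1(P)$ as some $t\in T$. Hence $\varphi|_P=\ad(y)\,t$ with $y\in P$ fixed by $r_i$, that is, $y\in\langle a_j\rangle$. So $\varphi(a_i)=a_j^{k}a_i^{\pm1}a_j^{-k}$ for some $k$ depending on $i$, and (1) follows.
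\end{proof}

\section{A splitting criterion}\label{sec:split}

In this section the vertices are ordered as $v_1,\dots,v_n$, and we assume that every initial segment $V_k=\{v_1,\dots,v_k\}$ spans an irreducible graph.

\subsection{Triangular automorphisms}
An automorphism is \emph{triangular} if, for every $k$, it induces an automorphism of the quotient $A_{V_k}$ that preserves the conjugacy class of $\langle v_k\rangle$. These automorphisms form a group $\Tri(A)\geq\Inn(A)$, which acts on $H$ by triangular matrices. A finite subgroup of $\Tri(A)$ thus has order at most $2^n$. The weights of a triangular torus are the diagonal entries, and we number them accordingly.

Let $n\geq2$, and put $v=v_n$, $L=\lk(v)$ and $\bar A=A_{V_{n-1}}$. The kernel $N$ of $A\to\bar A$ is free on the elements $ava^{-1}$, indexed by $a\in\bar A/A_L$. Let $X$ be the set of $N$-conjugacy classes of $A$-conjugates of $\langle v\rangle$, so that $X\cong\bar A/A_L$. Each $\varphi\in\Tri(A)$ induces $\bar\varphi\in\Tri(\bar A)$ and a permutation $\theta(\varphi)$ of $X$. It acts on $N^{\mathrm{ab}}=\ZZ[X]$ by $\varepsilon(\varphi)\theta(\varphi)$, where $\varepsilon(\varphi)=\pm1$ is its last diagonal entry.

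\begin{lemma}\label{lem:X}
\begin{enumerate}[label=\textup{(\arabic*)}]
\item $X$ is infinite, $\bar A$ acts faithfully on $X$, and $\theta(\varphi)$ determines $\bar\varphi$.
\item If $\bar\varphi=1$ and $\theta(\varphi)$ has finite order, then $\theta(\varphi)=1$.
\item Let $B\leq\Tri(A)$ be nontrivial, finitely generated, normalized by $A$, and trivial on $\bar A$. Then $L=\emptyset$, and $\theta(B)$ has finite index in the group of right translations of $X\cong\bar A$.
\end{enumerate}
\end{lemma}

\begin{proof}
As $\Gamma$ is irreducible, $L\neq V_{n-1}$. So $X$ is infinite, and the action is faithful by \ref{A3}. The last assertion of (1) follows from $\theta(\varphi)\,a\,\theta(\varphi)^{-1}=\bar\varphi(a)$. If $\bar\varphi=1$, then $\theta(\varphi)$ is an automorphism of the $\bar A$-set $X$. These form the group $N_{\bar A}(A_L)/A_L$, which is torsion-free by \ref{A3}. This gives (2).

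For (3), define the support of an element of $N$ as the set of $x\in X$ whose letters occur in its reduced word. Choose a finite union $X_0$ of $B$-orbits containing the supports of the elements $b(v_i)v_i^{-1}$, where $i<n$ and $b$ runs through a finite symmetric generating set. Let $N_0$ be the normal closure in $N$ of the letters indexed by $X_0$. It is $B$-invariant, and therefore $b(v_i)v_i^{-1}\in N_0$ for all $b\in B$ and $i<n$.

The group $B\cap N$ is normal in $A$. It contains every $b(a)a^{-1}$, so it is nontrivial. Suppose that $B$ has infinitely many orbits on $X$. They are permuted transitively by $\bar A$. In an infinite transitive action any finite set can be moved off any other \cite[Lemma~2.3]{Neu76}. So there is $1\neq w\in B\cap N$ such that $w$ and all $v_iwv_i^{-1}$, $i<n$, have supports disjoint from $X_0$. Since $w\in B$, these elements are congruent modulo $N_0$, hence equal. The support of $w$ is then a finite nonempty $\bar A$-invariant set, contrary to (1).

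So $B$ has finitely many orbits. Since it commutes with $\bar A$ on $X$, the subgroup $A_L$ has finitely many conjugates in $\bar A$. Its normalizer is a special subgroup of finite index, hence equals $\bar A$. Now \ref{A3} gives $L=\emptyset$, and (3) follows.
\end{proof}

\subsection{The last reflection}
Put $\Phi=N^2[N,N]$, so that $N/\Phi=\FF[X]$. The next lemma is a relative version of a special case of the Dyer--Scott description of involutions of free groups \cite{DSc75}.

\begin{lemma}\label{lem:normalform}
Let $z\in\Tri(A)$ be an involution with $\varepsilon(z)=-1$ that acts trivially on $A/\Phi$, and put $F=A^{\langle z\rangle}$.
\begin{enumerate}[label=\textup{(\arabic*)}]
\item $A=N\rtimes F$, and $N$ has a basis $(e_x)_{x\in X}$ of conjugates of $v$ with $\langle e_x\rangle\in x$ and $z(e_x)=e_x^{-1}$.
\item If $\varphi\in\Tri(A)$ commutes with $z$, then $\varphi(e_x)=e_{\theta(\varphi)x}^{\varepsilon(\varphi)}$.
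\item Every involution in $\Pi:=N\rtimes\langle z\rangle$ is $N$-conjugate to $z$ or to some $e_xz$. The only conjugate of $\langle v\rangle$ normalized by $e_xz$ is $\langle e_x\rangle$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use the Almost Stability Theorem \cite[Theorem~III.8.5]{DD89}. Let a group act freely on a set $\Omega$, and let $\mathcal V$ be an invariant class of functions $\Omega\to\{\pm1\}$ for the relation of differing at finitely many points. The theorem says that $\mathcal V$ is the vertex set of a tree on which the group acts with finite edge stabilizers.

Let $\mathcal T_0$ be a Bass--Serre tree for $N$ as the free product of the groups $a\langle v\rangle a^{-1}$, and let $\Omega_0$ be its edge set, invariantly oriented. A vertex $p$ defines a function $f_p$ on $\Omega_0$ recording which edges point towards $p$. The functions $f_p$ and $f_q$ differ exactly on the segment $[p,q]$. Take $\Omega=\Pi\times_N\Omega_0=\Omega_0\sqcup z\Omega_0$. The functions $(f_p,zf_q)$ lie in one class $\mathcal V$, which is $\Pi$-invariant. A subgroup of $N$ fixing an element of $\mathcal V$ has bounded orbits in $\mathcal T_0$, so it lies in a conjugate of $\langle v\rangle$. Conversely each conjugate of $\langle v\rangle$ fixes some $(f_p,zf_q)$, because $z$ permutes these conjugates. We obtain a $\Pi$-tree $\mathcal T$ on which $N$ acts with trivial edge stabilizers, and with the conjugates of $\langle v\rangle$ as its nontrivial vertex stabilizers. Replace $\mathcal T$ by the convex hull of the corresponding vertices.

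Since $N$ is generated by vertex stabilizers, $N\backslash\mathcal T$ is a tree, and it is the convex hull of a copy of $X$. As $z$ fixes $X$ pointwise, it acts trivially on $N\backslash\mathcal T$. So in $\Pi$ every edge stabilizer has order two, and every vertex stabilizer has order two or is infinite dihedral. An involution $\iota\in\Pi$ commutes with no nontrivial element of $N$ in a vertex stabilizer containing $\iota$. Hence its fixed subtree maps locally injectively, and so injectively, to $N\backslash\mathcal T$. It follows that $\iota$ has trivial centralizer in $N$.

The fixed subtrees of the involutions cover $\mathcal T$, and two of them share at most a vertex, whose stabilizer is then infinite. Therefore the following bipartite graph $\mathcal S$ is a tree. Its vertices are the involutions of $\Pi$ and the conjugates of $\langle v\rangle$, and an involution is joined to the conjugates that it normalizes. The group $A$ acts on $\mathcal S$ by conjugation, and $N\backslash\mathcal S$ is again a tree. In it each $x\in X$ has exactly two neighbours, and their images in the abelian group $\Pi/\Phi$ differ by $x$. Consequently involutions that are not $N$-conjugate have distinct images in $\Pi/\Phi$.

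By hypothesis $aza^{-1}\in\Phi z$ for all $a\in A$. So every $A$-conjugate of $z$ is an $N$-conjugate, and $A=N\rtimes F$. Moreover $A$ fixes the vertex $[z]$ of $N\backslash\mathcal S$ and is transitive on $X$. Thus $N\backslash\mathcal S$ is a union of paths of length two issuing from $[z]$, one through each $x\in X$. Lift them to paths $z,\ \langle e_x\rangle,\ e_xz$. Bass--Serre theory gives (1). Each $e_xz$ is a leaf of $\mathcal S$, which gives (3).

Finally, a reduced word $we_xw^{-1}$ is inverted by $z$ only if $w=1$. So $\langle e_x\rangle$ is the only member of $x$ normalized by $z$, and (2) follows.
\end{proof}

\subsection{The criterion}

\begin{theorem}\label{thm:split}
Let $T\leq\Tri(A)$ be a torus. If $n\geq2$, assume that there is a finite family $\cB\subseteq\Tri(A)$ of eigenelements, of weights $\chi_b$, with the following properties.
\begin{enumerate}[label=\textup{(H\arabic*)}]
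\item\label{H1} $M:=\langle T,\cB\rangle$ is infinite and has a subgroup of finite index normalized by $A$.
\item\label{H2} If $b\in\cB$ and $R\leq\ker\chi_b$ has index four in $T$, then there are no non-commuting $a,e\in A^R$ with $b^2(a)=ae$ and $b^2(e)=e$.
\end{enumerate}
Then $T$ is split. Moreover, every torus contained in $\Inn(A)T$ has a nontrivial eigenelement in $A$.
\end{theorem}

\begin{proof}
We argue by induction, the case $n=1$ being clear. Let $n\geq2$, and let $B$ be the subgroup of finite index in \ref{H1}. It is finitely generated. Put $z=r_n$. Then $\bar z=1$ by \ref{A1}, and $\theta(z)=1$ by Lemma~\ref{lem:X}(2). Write $\cB=\cB^+\sqcup\cB^-$ according to the sign $\chi_b(z)$. The group $M^+=\langle T,\cB^+\rangle$ centralizes $z$.

\smallskip\noindent\emph{Step 1: $\theta(M)=\theta(M^+)$.}
Let $b\in\cB^-$. Then $\theta(b)=\theta(zbz)=\theta(b)^{-1}$, so $\theta(b)$ and $\theta(T)$ generate an elementary abelian $2$-group. By Lemma~\ref{lem:X} it embeds in $\Aut(\bar A)$, where $\bar T$ already has the largest possible rank. Hence $\theta(b)\in\theta(T)$.

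\smallskip\noindent\emph{Step 2: $\theta(B)$ is infinite.}
We distinguish two cases, which will recur below.
\begin{enumerate}[label=(\Roman*)]
\item The image $\bar M\leq\Tri(\bar A)$ is infinite. Then so is $\theta(B)$, by Lemma~\ref{lem:X}(1).
\item $\bar M$ is finite, and hence equals $\bar T$. Apply Lemma~\ref{lem:X}(3) to the kernel of $B\to\bar M$. We get $L=\emptyset$, and $\theta(M)$ is commensurable with the group of right translations of $X\cong\bar A$.
\end{enumerate}

\smallskip\noindent\emph{Step 3: $z$ acts trivially on $A/\Phi$.}
On $A/\Phi$ we have $z(a)=c(\bar a)\,a$ for a map $c\colon\bar A\to\FF[X]$. Conjugating $z$ by $\varphi\in\Tri(A)$ replaces $c$ by $\theta(\varphi)\circ c\circ\bar\varphi^{-1}$, which depends only on $\theta(\varphi)$. By Step~1, $M$ commutes with $z$ in $\Aut(A/\Phi)$. As $B$ is normalized by $A$, it also commutes there with every $A$-conjugate of $z$, and hence with $\ad(c(\bar a))$. So for $b\in B$ the vector $b(c(\bar a))-c(\bar a)$ is central in $A/\Phi$. It is then $\bar A$-invariant and finitely supported, hence zero.

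If $c\neq0$, it follows that $B$ has a finite orbit on $X$. Since $A$ normalizes $B$ and is transitive on $X$, all orbits have the same size. A finitely generated group has finitely many subgroups of a given finite index, so $\theta(B)$ is finite. This contradicts Step~2. Hence $c=0$.

We may now use the notation of Lemma~\ref{lem:normalform}, and we identify $F$ with $\bar A$. A normal subgroup of $A$ contained in $F$ commutes with $N$, so it is trivial by Lemma~\ref{lem:X}(1). Since $B\cap A$ is a nontrivial normal subgroup of $A$,
\begin{equation}\label{eq:notinF}
M\cap A\not\subseteq F .
\end{equation}

\smallskip\noindent\emph{Step 4: for some $b\in\cB^-$, the square $b^2$ does not fix $F$ pointwise.}
By \eqref{eq:notinF}, $M$ does not centralize $z$. So there is $b\in\cB^-$ with $g:=b^2\neq1$. By Step~1, $g$ is trivial on $N^{\mathrm{ab}}$, so $g(e_x)$ is a reduced word $w_xe_xw_x^{-1}$. Suppose that $g$ fixes $F$ pointwise. As $F$ permutes the basis transitively, all $w_x$ have the same length $\ell$. In a product of powers of the $g(e_x)$ with distinct consecutive indices, no middle letter can then cancel. So every nontrivial element of $g(N)=N$ has length greater than $2\ell$. This forces $\ell=0$ and $g=1$, a contradiction.

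\smallskip\noindent\emph{Step 5: the induction hypothesis.}
In case (I), the restrictions of $T$ and $\cB^+$ to $F$ satisfy \ref{H1}, by Step~1. They satisfy \ref{H2} because $F^R=A^{\langle R,z\rangle}$ for $R\leq T$. So the theorem holds for the torus $T|_F$. It also holds for $T|_F$ when $n=2$.

Suppose that we are in case (II) with $n\geq3$, so that $F$ acts simply transitively on $X$. Fix $x\in X$. For $\varphi\in M^+$ there is a unique $f\in F$ such that $\ad(f)\varphi$ fixes $x$. Let $q_x(\varphi)$ be the restriction of $\ad(f)\varphi$ to $F$. This defines a homomorphism $q_x\colon M^+\to\Tri(F)$ that factors through $\theta$, and $q_x(T)$ is a torus. By Steps~1 and~2, $q_x(M^+)$ is commensurable with $\Inn(F)$, which gives \ref{H1}. In particular each $q_x(b)$ has a nonzero power that is inner. If \ref{H2} failed, we would find $y\in F$, $k\neq0$ and non-commuting $a,e\in F$ with $yay^{-1}=ae^k$ and $yey^{-1}=e$. Then $y,a$ freely generate a free group by \ref{A2}, and yet $y$ commutes with $a^{-1}yay^{-1}$, which is absurd. So the theorem holds for $q_x(T)$, for every $x\in X$. Since $T|_F\leq\Inn(F)\,q_x(T)$, the torus $T$ has a nontrivial eigenelement in $F$.

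In all cases $T$ acts trivially on $H_1(F;\FF)$. By Lemma~\ref{lem:normalform}(2) it acts trivially on $H_1(A;\FF)$, so Lemma~\ref{lem:fixed} applies to $T$. Thus $A^T=1$, and every nontrivial eigenelement in $F$ is a power of a generator $a$ of a cyclic group $A^{\ker\psi_i}$ with $i<n$. For such $a$ and $R=\ker\psi_i\cap\ker\psi_n$, Lemma~\ref{lem:normalform} gives
\begin{equation}\label{eq:ranktwo}
A^R=\langle e_x : x\in X^R\rangle\rtimes\langle a\rangle .
\end{equation}
As $\dim H_1(A^R;\FF)\leq2$, the set $X^R$ is empty or a single $\langle a\rangle$-orbit.

\smallskip\noindent\emph{Step 6: $T$ fixes a point of $X$.}
Suppose not. We claim that for every $b\in\cB^-$ the square $g=b^2$ fixes every eigenelement in $F$. Put $S=\ker\chi_b$, so that $T=S\times\langle z\rangle$. Then $S$ fixes no point of $X$, and $F^S=A^T=1$. Hence $A^S=1$.

Let $a,i,R$ be as in \eqref{eq:ranktwo}, and assume that $g(a)\neq a$. The nontrivial element $g(a)a^{-1}$ of $N$ is fixed by $S\cap\ker\psi_i$, and so is each of its letters. It follows that $\psi_n$ is trivial on $S\cap\ker\psi_i$. So this subgroup equals $R$, and $X^R\neq\emptyset$. The reflection $r_i$ preserves $X^R$ and has no fixed point there. Since $A_L$ is closed under roots, $X^R$ is then a free $\langle a\rangle$-orbit. As $r_i$ inverts $a$, there is $x\in X^R$ with $r_ix=ax$. Put $e=e_x$. By \eqref{eq:ranktwo}, $P=A^R$ is free on $a,e$, and
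$$
r_i(a)=a^{-1},\qquad r_i(e)=aea^{-1},\qquad z(a)=a,\qquad z(e)=e^{-1}.
$$
Let $\rho\in\Aut(P)$ be given by $\rho(a)=ae$ and $\rho(e)=e$. The automorphism $g$ preserves $P$ and is trivial on $\bar A$ and on $N^{\mathrm{ab}}$. By \ref{A5}, $g|_P=\ad(y)\rho^k$ with $y\in P$ and $k\in\ZZ$.

We have $S=\langle R,t\rangle$ with $t=r_i$ or $t=r_iz$, and $g$ commutes with $t$. If $t=r_i$, the action on $H_1(P)$ shows that $k=0$. If $t=r_iz$, then $t$ commutes with $\rho$: both composites send $a$ to $e^{-1}a^{-1}$ and $e$ to $ae^{-1}a^{-1}$. In either case $t$ fixes $y$, so $y\in A^S=1$. Thus $g(a)=ae^k$ and $g(e)=e$ with $k\neq0$, contrary to \ref{H2}. This proves the claim.

In case (I), and when $n=2$, the group $F$ is generated by eigenelements, and the claim contradicts Step~4. In the remaining case choose an eigenelement $1\neq a\in F$. For $b\in\cB^-$ the claim gives $z(b(a))=b^{-1}(a)=b(a)$. So $b(a)\in F$ for all $b\in\cB$. Since $\bar M=\bar T$, we get $b(a)=a^{\pm1}$, and $M$ normalizes $\langle a\rangle$. But here $A=F*\langle e_x\rangle$, so the normalizer of $\langle a\rangle$ in $A$ lies in $F$. This contradicts \eqref{eq:notinF}.

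\smallskip\noindent\emph{Step 7: conclusion.}
Let $x\in X$ be fixed by $T$. In case (II) with $n\geq3$ we have $q_x(T)=T|_F$. So in all cases the theorem holds for $T|_F$. Let $a_1,\dots,a_{n-1}\in F$ be the resulting generators, and put $a_n=e_x$. These are eigenelements generating $A$. The conditions on fixed subgroups follow from those for $T|_F$, from \eqref{eq:ranktwo}, and from Lemma~\ref{lem:fixed}. Hence $T$ is split.

Let $T'\leq\Inn(A)T$ be a torus. Its last reflection is $z'=\ad(w)z$ for some $w\in A$. As for $z$, we have $\theta(z')=1$, so $w\in N$. By Lemma~\ref{lem:normalform}(3) we may conjugate $T'$ so that $z'=z$ or $z'=e_yz$ with $y\in X$. If $z'=z$, then $T'$ restricts to a torus in $\Inn(F)\,T|_F$, which has a nontrivial eigenelement. If $z'=e_yz$, then $T'$ normalizes $\langle e_y\rangle$.
\end{proof}

\section{The characterization theorem}\label{sec:main}

In \S\ref{subsec:triang} and \S\ref{subsec:reconstruct} the graphs $\Gamma$ and $\Lambda$ are irreducible with at least two vertices. We put $A=A_\Gamma$ and $B=A_\Lambda$, and use a given isomorphism to identify
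$$
G=\Aut(A)=\Aut(B).
$$
Thus $A$ and $B$ are normal subgroups of $G$, and both graphs have $n$ vertices. Let $T=T_\Lambda$, let $b_1,\dots,b_n$ be the standard generators of $B$, and put $M=B\rtimes T$. The $b_k$ are eigenelements, and their weights $\chi_k$ form a basis of $\Hom(T,\{\pm1\})$. The letter $\psi$ continues to denote the weights of $T$ on $H=H_1(A;\QQ)$. By Lemma~\ref{lem:graph}(1), $M\leq\Aut^0(A)$.

\subsection{Triangularization}\label{subsec:triang}
The finite group $W=T\rtimes\Aut(\Lambda)$ normalizes $T$. Lemma~\ref{lem:graph}(2) embeds $\Aut(\Lambda)$ in $\Aut(\Gamma)$, and exchanging the two graphs gives an embedding in the other direction. So $W$ induces every symmetry of $\Gamma_T$. For a class $C$ of $\Gamma$, let $W_C\leq W$ be the subgroup fixing the weights outside $H_C$. It lies in $\Aut^0(A)$ and induces every permutation of the eigenlines of $H_C$.

\begin{lemma}\label{lem:diagonal}
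$M$ preserves each eigenline of each $H_C$.
\end{lemma}

\begin{proof}
If $b_k$ does not, then $\chi_k=\psi_u\psi_v$ with $u,v\in C$. The group $W_C$ permutes the $\chi_l$, so all products of two distinct weights of $H_C$ are among them. Since the $\chi_l$ are independent, $|C|=2$. The other $b_l$ act on $H_C$ as elements of $T$. So the image of $B$ in $\GL_2(\ZZ)$ lies in that of $\langle b_k\rangle T$ and is virtually cyclic. It is also normal, because $\lambda_C$ is onto. Hence it is contained in $\{\pm1\}$, a contradiction.
\end{proof}

The next lemma is close to the classification of the largest finite subgroups of $\Out(F_m)$ by Wang--Zimmermann \cite{WZ94}. We give a direct proof, since an exceptional action has to be excluded when $m=3$.

\begin{lemma}\label{lem:rose}
Suppose that $A_C$ is free of rank $m\geq3$. Then $\lambda_C(T)$ is generated by the inversions of some basis of $A_C$, and $\lambda_C(M)$ preserves the conjugacy class of $\langle v\rangle$ for every $v$ in this basis.
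\end{lemma}

\begin{proof}
Put $Q=\lambda_C(W_C)$ and $R=\lambda_C(T)$. By \ref{A5}, $Q$ has order $2^mm!$ and acts faithfully and irreducibly on $H_C$. Realize $Q$ on a finite graph $Y$, and collapse invariant forests until none remains. Let $\zeta\in R$ be the central element of $Q$ acting as $-1$. The components of its fixed set are trees, hence points, and there are $m+1$ of them by the Lefschetz formula. The quotient $Y/\zeta$ has no rational first homology, so it is a tree. Thus $Y$ consists of two copies of this tree glued along $m+1$ marked points, which include the leaves.

Cut the tree at the marked points. The preimages $Y_1,\dots,Y_s$ of the pieces satisfy $H_C=\bigoplus_jH_1(Y_j;\QQ)$, so $Q$ permutes them transitively.

Suppose that the $Y_j$ are circles. The group $Q$ fixes a vertex of the incidence tree of circles and marked points. By transitivity this vertex is a marked point lying on every circle. So $Y$ is a rose, and by its order $Q$ is the full group of signed permutations. Its reflections form two conjugacy classes, of sizes $m$ and $m(m-1)$. The $m$ reflections of $R$ form a conjugacy class, so they are the inversions.

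Suppose instead that the $Y_j$ have rank at least two. A reflection then preserves each of them, so they partition the eigenlines into parts of size at least two. This partition is $S_m$-invariant, whence $s=1$. Now $Q/\langle\zeta\rangle$ acts faithfully on the $m+1$ marked points. Since it contains $(\ZZ/2)^{m-1}$, we have $m-1\leq(m+1)/2$. So $m=3$ and $Q/\langle\zeta\rangle=S_4$. Therefore $Y$ consists of two poles joined by four arcs, and $R$ is generated by $\zeta$ and the double transpositions.

Orient the arcs from the first pole to the second, so that $H_1(Y;\ZZ)=\{c\in\ZZ^4:\sum c_i=0\}$. The eigenlines are spanned by $(1,1,-1,-1)$, $(1,-1,1,-1)$ and $(1,-1,-1,1)$. So all coordinates of a sum of integral eigenvectors have the same parity. Let $r\in T$ be the reflection inducing $\zeta\cdot(1\,2)(3\,4)$. A representative of $\lambda_C(r)$ in $\Aut(A_C)$ is given by a path from the first pole to the second, with a class $c\in\ZZ^4$ such that $\sum c_i=1$. Its square is conjugation by an element of class
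$$
(1+r)c=(c_1-c_2,\ c_2-c_1,\ c_3-c_4,\ c_4-c_3),
$$
and this is not a sum of integral eigenvectors.

On the other hand, let $D$ be the downward closure of $C$. No vertex of $D$ is adjacent to a vertex of $C$, since $C$ contains two non-adjacent vertices. So $A_C$ is its own normalizer in $A_D$. Choose $a\in A_D$ such that $\ad(a)r$ preserves $A_C$. The square of $\ad(a)r$ is conjugation by $a\,r(a)\in A_C$. The class of this element is $(1+r)[a]=\sum_{r'\neq r}(1-r')[a]$, the sum being over the other reflections of $T$. The terms are integral vectors in distinct eigenlines, so each lies in the invariant direct summand $H_1(A_C;\ZZ)$. This contradiction proves the first assertion.

Now fix a basis element $v$ and an index $k$. Let $R'$ be the stabilizer of $v$ in the group of inversions $\lambda_C(\ker\chi_k)$. It has index at most two in the stabilizer of $v$ in $R$. So its fixed set in the rose consists of the petal $v$, at most one other petal $w$, and isolated points. The fixed subgroups of the lifts of $R'$ to $\Aut(A_C)$ are the fundamental groups of the components of this set. As $\lambda_C(b_k)$ centralizes $R'$, it preserves the conjugacy class of $\langle v\rangle$ or of $\langle v,w\rangle$. In the second case it acts diagonally on the homology of $\langle v,w\rangle$, by Lemma~\ref{lem:diagonal}. It then preserves the conjugacy class of $\langle v\rangle$, by \ref{A5}.
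\end{proof}

\begin{proposition}\label{prop:split}
$T$ is a split torus of $\Aut(A)$.
\end{proposition}

\begin{proof}
For each class $C$ we choose an ordered basis of $A_C$. If $A_C$ is abelian, we require each terminal segment to span a sum of eigenlines. If $A_C=F_2$, we require the class of the last element to lie in an eigenline. Otherwise we take the basis of Lemma~\ref{lem:rose} in any order. By Lemmas~\ref{lem:diagonal} and~\ref{lem:rose} and by \ref{A5}, $\lambda_C(M)$ acts on the quotient of $A_C$ given by each initial segment, and preserves there the conjugacy class of the last cyclic group. These changes of basis extend to $A$, so we may assume that the chosen bases consist of vertices.

Write $u\preceq v$ if $u<v$, or if $u$ comes no later than $v$ in a common class. Let $D$ be closed downwards for $\preceq$, and let $v$ be $\preceq$-maximal in $D$. In the union of the classes meeting $D$, the class of $v$ is maximal, and so is every class not contained in $D$. By Lemma~\ref{lem:levi}, $M$ therefore acts on $A_D$ and preserves the conjugacy class of $\langle v\rangle$.

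Suppose that $D$ also spans an irreducible graph, with $|D|\geq2$. Choose $u\in D$ that does not disconnect the complement graph on $D$, and choose $v\succeq u$ maximal in $D$. In the complement graph, every neighbour of $v$ other than $u$ is a neighbour of $u$. So $v$ does not disconnect it either. Starting from $D=V$ and removing such vertices one at a time, we obtain an ordering as in Section~\ref{sec:split} with $M\leq\Tri(A)$.

We apply Theorem~\ref{thm:split} with $\cB=\{b_1,\dots,b_n\}$. Condition \ref{H1} holds because $B$ is normal in $G$. Suppose that $b,R,a,e$ violate \ref{H2}, so that $a,e$ freely generate a free group. The subgroup $B^R$ of elements of $B$ commuting with $R$ is generated by at most two of the $b_k$. It contains $b$, the element $e=a^{-1}b^2ab^{-2}$, and $aea^{-1}$. The last two do not commute, so $B^R$ is free. Since $b^2$ commutes with $e$, we get $b^{2p}=e^q$ for some $p\neq0$. Then $ae^p=e^qae^{-q}$, which is false in the free group on $a,e$.
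\end{proof}

\subsection{Reconstruction}\label{subsec:reconstruct}
The torus $T$ is now split for both $A$ and $B$. Let $a_1,\dots,a_n\in A$ be the corresponding generators, of weights $\psi_i$. We may apply Lemmas~\ref{lem:fixed} and~\ref{lem:roots} on either side.

\begin{lemma}\label{lem:matching}
After renumbering the $a_i$, there are a partition $\{1,\dots,n\}=I_0\sqcup I_1$ and a map $o\colon I_1\to I_0$ such that $\psi_p=\chi_p$ for $p\in I_0$ and $\psi_i=\chi_i\chi_{o(i)}$ for $i\in I_1$. For $i\in I_1$, the groups $\langle a_i,a_{o(i)}\rangle$ and $\langle b_i,b_{o(i)}\rangle$ have a common nontrivial normal subgroup.
\end{lemma}

\begin{proof}
Suppose that $\chi_k$ is not among the $\psi_i$. Since $b_k$ has infinite order, Lemma~\ref{lem:roots} shows that $\chi_k=\psi_i\psi_j$ and that $b_k$ acts nontrivially on $A^R=\langle a_i,a_j\rangle$, where $R=\ker\psi_i\cap\ker\psi_j$. The groups $A^R$ and $B^R$ normalize each other, so $A^R\cap B^R\neq1$. If $B^R=\langle b_k\rangle$, this intersection lies in $A^{\ker\chi_k}$, which is trivial by Lemma~\ref{lem:fixed}. So a second weight $\chi_l$ is trivial on $R$, say $\chi_l=\psi_j$. Then $B^R=\langle b_k,b_l\rangle$, and $\psi_i=\chi_k\chi_l$ is not among the $\chi$'s. The same argument applies with $A$ and $B$ exchanged, and it returns $\chi_k$ from $\psi_i$. This gives the required numbering.
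\end{proof}

\begin{proposition}\label{prop:commute}
For all $p,q$, the elements $a_p,a_q$ commute if and only if $b_p,b_q$ commute.
\end{proposition}

\begin{proof}
In this proof adjacency and $\leq$ refer to $\Lambda$, whose vertices we identify with $1,\dots,n$. By \ref{A1}, commutation can be tested on nonzero powers. For $p\in I_0$, Lemma~\ref{lem:roots}(1) shows that $a_p^2$ acts on $B$ by
\begin{equation}\label{eq:pc}
b_s\longmapsto b_p^{k_s}b_sb_p^{-k_s},\qquad 1\leq s\leq n.
\end{equation}
So if $p,q\in I_0$ and $b_p,b_q$ commute, then $a_p,a_q$ commute. The converse follows by exchanging $A$ and $B$.

For distinct $u\leq v$, let $\tau_{uv}\in\Aut(B)$ send $b_u$ to $b_vb_ub_v$ and fix the other generators. It centralizes $\ker(\chi_u\chi_v)$. Let $i\in I_1$, put $o=o(i)$, and let $Z$ be the centralizer of $\ker\psi_i$. By Lemma~\ref{lem:roots}, applied to $A$ and then to $B$, the group $Z$ is virtually abelian and acts with finite kernel on $H_1(\langle b_i,b_o\rangle)$. So $i$ and $o$ are not in the same class, as otherwise $\tau_{io},\tau_{oi}\in Z$ would generate a free group. The element $a_i\in Z$ has infinite order, and it lies in $\Aut^0(B)$ by Lemma~\ref{lem:graph}(1). Hence $\{i,o\}=\{u,v\}$ with $u<v$, and a nonzero power of $a_i$ is a power of $\tau_i:=\tau_{uv}$. There are two types of index.

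\emph{Type 1: $i$ and $o$ are not adjacent.} If $v=o$, then $\tau_i$ commutes with $a_o^2$, by \eqref{eq:pc}. Then $\langle a_i,a_o\rangle$ is abelian and $\langle b_i,b_o\rangle$ is free, contrary to Lemma~\ref{lem:matching}. So $o<i$ and $\tau_i=\tau_{oi}$, and $\{o\}$ is a component of $\Lambda\setminus\st(i)$. If there were another component, the partial conjugations by $b_i$ would give a copy of $\ZZ^2$ centralizing $\ker\chi_i=\ker(\psi_i\psi_o)$. This is impossible by Lemma~\ref{lem:roots}(2), since $\GL_2(\ZZ)$ is virtually free. Thus $i$ is adjacent to every other vertex except $o$.

\emph{Type 2: $i$ and $o$ are adjacent.} Some $\tau_i^k\neq1$ lies in the normal subgroup $A$, and so does its commutator $b_v^{2k}$ with $b_u$. By Lemma~\ref{lem:fixed}, $\chi_v$ is one of the $\psi$'s. So $v=o$ and $\tau_i=\tau_{io}$, and $\st(i)\subseteq\st(o)$.

We show that type 2 does not occur, by showing that $a_i$ would be central in $A$. Let $p\in I_0$. If $p\in\st(o)$, then $\tau_{io}$ commutes with \eqref{eq:pc}. If $p\notin\st(o)$, then $\langle b_i,b_o,b_p\rangle=\ZZ^2*\ZZ$. Since the images of $b_i$ and $b_o$ under \eqref{eq:pc} commute, we have $k_i=k_o$, and again $\tau_{io}$ commutes with \eqref{eq:pc}. Now let $p\in I_1\setminus\{i\}$. If $p$ has type 2, then $\tau_i$ and $\tau_p$ clearly commute. If $p$ has type 1, then $p\in\lk(i)\subseteq\st(o)$, so $o(p)\neq o$, and again they commute. Hence $a_i$ is central, which is impossible.

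So every $i\in I_1$ has type 1. The element $b_i$ commutes with all $b_p$ except $b_{o(i)}$. It follows that $\tau_i$ commutes with \eqref{eq:pc} for $p\in I_0\setminus\{o(i)\}$, and with $\tau_p$ for $p\in I_1$. Thus $a_i$ commutes with all $a_p$ with $p\neq o(i)$. It does not commute with $a_{o(i)}$, because it is not central.
\end{proof}

\begin{theorem}\label{thm:irreducible}
Let $\Gamma$ and $\Lambda$ be irreducible graphs with at least two vertices, and let $\alpha\colon\Aut(A_\Lambda)\to\Aut(A_\Gamma)$ be an isomorphism. Then $\Gamma\cong\Lambda$, and $\alpha(T_\Lambda)$ is conjugate to $T_\Gamma$.
\end{theorem}

\begin{proof}
If $a_p$ and $a_q$ commute and $p\neq q$, then $\psi_p$ and $\psi_q$ are adjacent in $\Gamma_T$. By Proposition~\ref{prop:commute} and Lemma~\ref{lem:graph}(2), $\Lambda$ is isomorphic to a spanning subgraph of $\Gamma$. The same argument for $\alpha^{-1}$ shows that the graphs have equally many edges, so $\Gamma\cong\Lambda$. The assignment $b_p\mapsto a_p$ defines a surjection $A_\Lambda\to A_\Gamma$, which is an isomorphism by the Hopf property. So some automorphism of $A_\Gamma$ carries $V$ onto $\{a_1,\dots,a_n\}$, and it conjugates $T_\Gamma$ to $T$.
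\end{proof}

\subsection{Joins}\label{subsec:joins}
Let $\Gamma$ be arbitrary. The components of its complement give a decomposition $A=\ZZ^r\times A'$ with $A'=A_1\times\dots\times A_k$, where each $A_i$ is defined by an irreducible graph $\Gamma_i$ with at least two vertices. By \cite[Proposition~3.2]{Ful16},
\begin{equation}\label{eq:product}
\Aut(A)=U\rtimes\bigl(\GL_r(\ZZ)\times\Aut(A')\bigr),\qquad U=\Hom(A',\ZZ^r).
\end{equation}
The Laurence--Servatius generators show that $\Aut(A')$ permutes the $A_i$, with kernel $\prod_i\Aut(A_i)$. Put $J=U\rtimes\{\pm I_r\}$ and
$$
\bar G=\Aut(A)/J=\PGL_r(\ZZ)\times\Aut(A').
$$
The \emph{factors} of $\bar G$ are the groups $\Aut(A_i)$, together with $\PGL_r(\ZZ)$ if $r\geq2$. The group $\bar G$ permutes the factors, and the kernel of this action is their direct product. Call a subgroup \emph{almost normal} if its normalizer has finite index.

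\begin{lemma}\label{lem:factors}
The factors are the minimal members among the nontrivial centralizers of almost normal subgroups of $\bar G$. Moreover, $J$ is the largest solvable normal subgroup of $\Aut(A)$.
\end{lemma}

\begin{proof}
We first show that inside a factor a nontrivial almost normal subgroup has trivial centralizer. For $\PGL_r(\ZZ)$ this holds because such a subgroup is Zariski dense. Suppose that two nontrivial almost normal subgroups of $\Aut(A_i)$ commute. Both are normalized by a subgroup $A_0$ of finite index in $A_i$. By uniqueness of roots neither centralizes $A_0$, so they meet $A_0$ in nontrivial commuting normal subgroups $K,K'$. The group $A_i$ is acylindrically hyperbolic, and hence so are $A_0$ and $KK'$. An acylindrically hyperbolic group has finite centre and is not a direct product of two infinite groups; see \cite[Corollary~1.5 and Sections~7--8]{Osi16} for these facts. As $K\cap K'$ is central in the torsion-free group $KK'$, we get $KK'=K\times K'$, a contradiction.

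Now let $K\leq\bar G$ be almost normal, and let $P$ be a factor with $K\cap P=1$. We claim that $K$ centralizes $P$. Let $P_0$ be a normal subgroup of finite index in $P$ that normalizes $K$; it is non-abelian. If $h\in K$ moved $P$ to another factor, some $[[h,g],g']$ with $g,g'\in P_0$ would be a nontrivial element of $K\cap P$. So $K$ normalizes $P$ and centralizes $P_0$. Then $[K,P]\leq P$ centralizes $P_0$ and is trivial, as claimed.

If instead $K\cap P\neq1$, then the almost normal subgroup $C_{\bar G}(K)$ meets $P$ trivially, so it centralizes $P$. Hence $C_{\bar G}(K)$ either contains a factor, or centralizes all factors and is trivial. Each factor is the centralizer of the product of the others. This proves the first assertion. It also follows that $\bar G$ has no nontrivial abelian normal subgroup, which gives the second; compare \cite[Theorem~B]{MV24}.
\end{proof}

\begin{theorem}\label{thm:main}
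Let $\Gamma$ and $\Lambda$ be finite simplicial graphs, and let $\alpha\colon\Aut(A_\Lambda)\to\Aut(A_\Gamma)$ be an isomorphism. Then $\Gamma\cong\Lambda$. If $A_\Gamma$ has trivial centre, then $\alpha(T_\Lambda)$ is conjugate to $T_\Gamma$.
\end{theorem}

\begin{proof}
The graphs have the same number $n$ of vertices. By Lemma~\ref{lem:factors}, $\alpha$ matches the subgroups $J$ and the factors of the two quotients. The group $J$ is finite and nontrivial exactly when $k=0$, that is, when the graph is complete. So we may assume that $k\geq1$ for both graphs.

The subgroup $U$ is generated by the elements of infinite order in $J$. Each factor $\Aut(A_i)$ contains a nontrivial element with a lift centralizing $U$, namely any nontrivial inner automorphism. The factor $\PGL_r(\ZZ)$, if present, contains no such element. So $\alpha$ matches the factors $\Aut(A_i)$ on the two sides. By Theorem~\ref{thm:irreducible}, the graphs $\Gamma_i$ agree up to order and isomorphism. The number $r=n-\sum_i|\Gamma_i|$ then agrees as well, and $\Gamma\cong\Lambda$.

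If $r=0$, then $J=1$ and $T_\Gamma=\prod_iT_{\Gamma_i}$. The last assertion follows from Theorem~\ref{thm:irreducible}, applied to each factor.
\end{proof}

\subsection{Examples}
Following \cite{Ful16}, call $\Gamma$ \emph{austere} if it has no nontrivial symmetry, no distinct vertices $u\leq v$, and no vertex whose star separates it. In that case $\Aut(A_\Gamma)=\Inn(A_\Gamma)\rtimes T_\Gamma$. Almost all graphs are austere, by \cite{CF12} and the asymmetry of random graphs. Below, austere graphs have at least two vertices.

\begin{example}\label{ex:out}
All austere graphs on $n$ vertices have $\Out(A_\Gamma)\cong(\ZZ/2)^n$. So the Main Theorem fails for outer automorphism groups.
\end{example}

\begin{example}[cf.\ \cite{BF17}]\label{ex:inner}
Let $\Gamma$ be austere, let $u\neq w$ be non-adjacent vertices, and let $r_w$ be the inversion of $w$. Send $u$ to $ur_w$, and fix $T_\Gamma$ and the other vertices. This respects the defining relations of $A_\Gamma\rtimes T_\Gamma$, so it defines an involution of $\Aut(A_\Gamma)$. It does not preserve $\Inn(A_\Gamma)$.
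\end{example}

\begin{example}\label{ex:centre}
Let $A=\langle c\rangle\times A'$, where $A'$ is defined by an austere graph, and let $f\in\Hom(A',\ZZ)$ be dual to a vertex. The group $\Aut(A')$ acts trivially on $\Hom(A',\ZZ/2)$. So conjugation by $f/2\in\Hom(A',\QQ)$ preserves the semidirect product \eqref{eq:product}. It sends the inversion of $c$ to an automorphism that is nontrivial on $H_1(A;\FF)$, and which therefore lies in no conjugate of the group of inversions. Thus the last assertion of Theorem~\ref{thm:main} needs the hypothesis on the centre.
\end{example}

\end{document}
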